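# The quantum Teichmüller space without the pentagon relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Chekhov–Fock–Liu theorem that the quantum coordinate changes between ideal triangulations are consistent. It covers every triangulable punctured surface and every nonzero $q$. It uses no presentation of the flip groupoid and checks no pentagon relation. At $q=1$ the theorem follows from Ptolemy's theorem. We pass to arbitrary $q$ by observing that a Laurent polynomial whose top and bottom terms coincide is a monomial.

## 1. The theorem

Let $S$ be a closed connected oriented surface with at least one point removed and $\chi(S)<0$. Ideal triangulations of $S$ are taken up to isotopy, with edges indexed by $1,\dots,n$. Self-folded triangles are allowed. Fix a field $K$ and any $q\in K^*$. The *classical case* means $K=\mathbb R$, $q=1$.

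Write each triangle of a triangulation $\lambda$ as the cyclic triple of its sides, ordered so that at each corner the left side comes just before the right side. Let $\xi_1,\dots,\xi_n$ be the coordinates on $\mathbb Z^n$, and let $\sigma^\lambda$ be the matrix of the skew form
$$
\sum_{\text{triangles }(h_1,h_2,h_3)}\bigl(\xi_{h_1}\wedge\xi_{h_2}+\xi_{h_2}\wedge\xi_{h_3}+\xi_{h_3}\wedge\xi_{h_1}\bigr).\tag{1}
$$
The Chekhov–Fock algebra has generators $X_h^{\pm1}$ and relations $X_gX_h=q^{2\sigma^\lambda_{gh}}X_hX_g$. Like every quantum torus, it is an Ore domain. Its division algebra of fractions is $\widehat{\mathcal T}^q_\lambda$.

A *flip* (diagonal exchange) $\lambda\to\lambda'$ at an edge $i$ replaces two distinct triangles
$$(i,k,l),\ (i,m,j)\qquad\text{by}\qquad(i,j,k),\ (i,l,m).$$
Some of $j,k,l,m$ may coincide. For $h\ne i$, put $\alpha_h=\delta_{hk}+\delta_{hm}$ and $\beta_h=\delta_{hj}+\delta_{hl}$. An edge has two sides, so $\alpha_h+\beta_h\le2$. Define rational functions $P_r$, for all $r\in\mathbb Z$, by
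$$P_0=1,\qquad P_r(x)=(1+q^{2r-1}x)\,P_{r-1}(x).$$
The eight cases of Liu's flip formula [Liu, Proposition 5] then read
$$
X_i'\mapsto X_i^{-1},\qquad
X_h'\mapsto\begin{cases}
P_{\beta_h}(X_i)\,X_h&\text{if }\alpha_h=0,\\
P_{\alpha_h}(X_i^{-1})^{-1}X_h&\text{if }\beta_h=0,\\
X_iX_h&\text{if }\alpha_h=\beta_h=1.
\end{cases}\tag{2}
$$

**Theorem** ([Liu, Theorem 11]). *There is a unique family of algebra isomorphisms $\Phi^q_{\lambda\lambda'}:\widehat{\mathcal T}^q_{\lambda'}\to\widehat{\mathcal T}^q_\lambda$, indexed by all pairs of ideal triangulations, such that:*

1. *$\Phi^q_{\lambda\lambda''}=\Phi^q_{\lambda\lambda'}\circ\Phi^q_{\lambda'\lambda''}$ for all $\lambda,\lambda',\lambda''$;*
2. *for a flip, $\Phi^q_{\lambda\lambda'}$ is given by (2);*
3. *for a reindexing $\lambda'_h=\lambda_{\pi(h)}$, it is given by $X'_h\mapsto X_{\pi(h)}$.*

### Previous proofs

*By generators and relations.* Liu, following Chekhov and Fock [CF], uses the Harer–Penner presentation of the flip groupoid [Har, Pen]. This comes from the topology of the arc complex, or from the cell decomposition of decorated Teichmüller space. He then checks the pentagon relation for six ways of gluing a pentagon. The mutation formalism of Fock and Goncharov [FG1, FG2] makes such checks uniform, but this route still needs the presentation.

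*By skein theory.* For surfaces with marked points on the boundary, Lê [Lê] realizes the coordinate changes inside the division algebra of a skein algebra. This uses Muller's structure theory of that algebra.

*By cluster periodicity.* Classical and quantum mutations satisfy the same relations [KN, Proposition 3.4]. The proof given there combines [BZ, Theorem 6.1] with [FG2, Lemma 2.22]. For degenerate forms, such as $\sigma^\lambda$, it also uses Nakanishi's extension theorem. That theorem rests on categorification, or alternatively on sign-coherence and Laurent positivity; see [N].

### What is new

We follow the third route, but replace all of its machinery by two short arguments, which to our knowledge are new.

- The quantum Laurent property holds because conjugation by a power series in an element of a graded subalgebra preserves the completion of that subalgebra (Lemma 1).
- A classical relation is a quantum relation, by a comparison of top and bottom terms (Proposition 3). This needs no positivity, sign-coherence or nondegeneracy.

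The two statements are essentially [BZ, Theorem 5.1] and [KN, Proposition 3.4]. Our contribution is their proofs, and the resulting self-contained proof of the Theorem.

We quote only one result about triangulations: **any two ideal triangulations are joined by a finite sequence of flips and reindexings** [Hat, Pen]. Any proof needs this for the uniqueness assertion.

The lattice formalism of Section 2 is due to Fock and Goncharov; see also Keller [Kel]. The treatment of self-folded triangles adapts the convention of [FST]. The idea of playing a mutation sequence against its inverse appears, combined with positivity, in [CHL]; see [N, §4.2].

## 2. Mutations

Let $L$ be a lattice with an integral skew form $\langle\,,\rangle$. The quantum torus $T$ has $K$-basis $X^v$, $v\in L$, and product
$$X^uX^v=q^{\langle u,v\rangle}X^{u+v}.$$
We call its elements Laurent polynomials, and write $F$ for its division algebra of fractions. An *isometry* is an automorphism $M$ of $L$ preserving the form. It acts on $T$ and $F$ by $X^v\mapsto X^{Mv}$.

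Induction on the definition of $P_r$ gives
$$P_{r+t}(x)=P_r(x)P_t(q^{2r}x),\qquad P_r(x)P_{-r}(x^{-1})=q^{r^2}x^r.\tag{3}$$
For $0\ne a\in L$, put
$$\theta_a(X^v)=P_{\langle v,a\rangle}(X^a)\,X^v.$$
By the first identity in (3), this is a homomorphism $T\to F$ fixing $X^a$. It extends to an automorphism of the localization of $T$ at the nonzero polynomials in $X^a$, with inverse $X^v\mapsto P_{\langle v,a\rangle}(X^a)^{-1}X^v$. Hence it extends to an automorphism of $F$.

Let $\tau_a$ be the isometry $v\mapsto v+\langle v,a\rangle a$. For $r=\langle v,a\rangle$ we have $q^{r^2}X^{ra}X^v=X^{\tau_av}$. So the second identity in (3), and the definition of $\theta_a$, give
$$\theta_a\theta_{-a}=\theta_{-a}\theta_a=\tau_a,\qquad M\theta_a=\theta_{Ma}M\quad\text{for every isometry }M.\tag{4}$$

A *seed* is a linearly independent subset $s\subset L$. Its *mutation* at $a\in s$ replaces $a$ by $-a$, and every other $b\in s$ by
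$$b'=b+\max(\langle a,b\rangle,0)\,a.$$
A vector $v$ is *dominant* for $s$ if $\langle b,v\rangle\ge0$ for all $b\in s$.

## 3. Classical relations are quantum relations

Fix seeds $s_0,\dots,s_N$, where $s_t$ is the mutation of $s_{t-1}$ at $a_t$, and put
$$\Theta=\theta_{a_1}\cdots\theta_{a_N}.$$

**Lemma 1.** *If $v$ is dominant for $s_N$, then $\Theta X^v\in T$. If $u$ is dominant for $s_0$, then $\Theta^{-1}X^u\in T$.*

*Proof.* First let $K=\mathbb Q(q)$, with $q$ an indeterminate. Put
$$U(s)=T\cap\bigcap_{b\in s}\theta_bT.$$
This contains $X^v$ whenever $v$ is dominant for $s$, because $P_r^{-1}$ is a polynomial for $r\le0$. So it suffices to show that $\theta_aU(s')=U(s)$ when $s'$ is the mutation of $s$ at $a$.

By (4), $\theta_a(T\cap\theta_{-a}T)=\theta_aT\cap T$. It remains to prove, for $b\in s\setminus\{a\}$ and $f,g\in T$ with $f=\theta_ag$, that
$$f\in\theta_bT\iff g\in\theta_{b'}T.\tag{5}$$

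Suppose $\langle a,b\rangle\le0$. Then $b'=b$, and the subalgebra $A=T\cap\theta_bT$ contains $X^a$. Grade $T$ by a homomorphism $L\to\mathbb Z$ that vanishes on $b$ and is positive on $a$. Since $\theta_b$ preserves degrees, $A$ is a graded subalgebra. The power series
$$E(x)=\sum_{r\ge0}\frac{(qx)^r}{(q^2-1)(q^4-1)\cdots(q^{2r}-1)}$$
satisfies $E(q^2x)=(1+qx)E(x)$, so $P_r(x)=E(q^{2r}x)/E(x)$. Therefore, in the completion of $T$ by degree,
$$f=E(X^a)^{-1}\,g\,E(X^a).$$
If $g\in A$, each homogeneous component of the right side lies in $A$, so $f\in A$. Conjugating the other way gives the converse. This proves (5) in this case.

Suppose $\langle a,b\rangle>0$. Then $b'=\tau_a^{-1}b$ and $\tau_ag=\theta_{-a}f$. The previous case, applied to $-a$, shows that $f\in\theta_bT$ if and only if $\tau_ag\in\theta_bT$. By (4), the latter means $g\in\theta_{b'}T$.

Finally we specialize $q$. We have shown that applying the factors of $\Theta$ to $X^v$ one at a time gives a Laurent polynomial at each step. Each step multiplies the terms by binomials $1+q^{2r-1}X^a$, and then divides their sum exactly, on the left, by such binomials. By the geometric series, the coefficients stay in $\mathbb Z[q^{\pm1}]$. So the whole computation specializes to any nonzero $q$ in any field, where the binomials are still nonzero. The same applies to $\Theta^{-1}X^u$. ∎

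Choose a lexicographic order on $L$. For $0\ne f\in T$, let $\operatorname{top}f$ and $\operatorname{bot}f$ be its terms of largest and smallest exponent, coefficients included. Both maps are multiplicative, so they extend to $F^*$. If the summands of a sum have distinct top exponents, the top term of the sum is the largest of their top terms. In $F$ this is seen by taking a common denominator.

**Lemma 2.** *There are isometries $M_+,M_-$, independent of $K$ and $q$, such that for all $f\in F^*$,*
$$\operatorname{top}(\Theta f)=\operatorname{top}(M_+f),\qquad \operatorname{bot}(\Theta f)=\operatorname{bot}(M_-f).$$

*Proof.* The top term of $P_r(X^a)$ is $1$ if $a<0$, and $q^{r^2}X^{ra}$ if $a>0$. Put $R_a=\mathrm{id}$ in the first case and $R_a=\tau_a$ in the second. Then $\operatorname{top}(\theta_af)=\operatorname{top}(R_af)$ holds for monomials, hence for Laurent polynomials, hence for fractions.

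If $M$ works for a product $\Theta'$, then $R_{Ma}M$ works for $\Theta'\theta_a$, because by (4)
$$\operatorname{top}(\Theta'\theta_af)=\operatorname{top}(M\theta_af)=\operatorname{top}(\theta_{Ma}Mf)=\operatorname{top}(R_{Ma}Mf).$$
This gives $M_+$ by induction. Reversing the order gives $M_-$. ∎

**Proposition 3.** *Suppose that $s_N$ is a basis of $L$, and that $J$ is an isometry with $Js_N=s_0$. If $\Theta=J$ in the classical case, then $\Theta=J$ for all $K$ and $q$.*

*Proof.* Enlarge $L$ to $L\oplus\mathbb Z\rho$, with $\langle b,\rho\rangle=1$ for all $b\in s_N$. The same formulas extend $\Theta$, and we apply Lemmas 1 and 2 in this larger lattice. The classical case shows that $M_+$ agrees with $J$ on $L$.

Let $v$ be dominant for $s_N$. Then $u=M_+v$ is dominant for $M_+s_N=s_0$. By Lemma 1,
$$f=\Theta X^v\qquad\text{and}\qquad g=\Theta^{-1}X^u$$
are Laurent polynomials. Lemma 2 gives
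$$\operatorname{top}(M_+g)=X^u=\operatorname{bot}(M_-g).$$
By the first equality, $X^v$ occurs in $g$. So $X^{M_-v}$ occurs in $M_-g$, and the second equality gives $M_-v\ge u$. But Lemma 2 also says that the Laurent polynomial $f$ has top term $X^u$ and bottom term $X^{M_-v}$. Hence $f=X^u$.

Thus $\Theta$ and $M_+$ agree on $X^v$ for all dominant $v$. Every vector $w$ is the difference of the dominant vectors $w+r\rho$ and $r\rho$, for large $r$. So $\Theta=M_+$, and restricting to $L$ gives $\Theta=J$. ∎

## 4. Triangulations

### Flips are mutations

A *$\lambda$-frame* is a basis $e=(e_1,\dots,e_n)$ of $L$ with $\langle e_g,e_h\rangle=\sigma^\lambda_{gh}$. It defines an isomorphism $\iota_e:\widehat{\mathcal T}^q_\lambda\to F$ by $X_h\mapsto X^{e_h}$.

If $\lambda$ has a triangle $(g,h,h)$, call $h$ *folded* and put $b_h=e_h+e_g$. Otherwise put $b_h=e_h$. The basis $\{b_1,\dots,b_n\}$ is the *seed of the frame*.

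**Lemma 4.** *Let $\lambda\to\lambda'$ be a flip at $i$, and let $e$ be a $\lambda$-frame. Put $e_i'=-e_i$, and $e_h'=e_h+\alpha_he_i$ for $h\ne i$. Then:*

(a) *$e'$ is a $\lambda'$-frame;*

(b) *the isomorphism $\iota_e^{-1}\theta_{e_i}\iota_{e'}$ is given by (2);*

(c) *the seed of $e'$ is the mutation of the seed of $e$ at $b_i=e_i$.*

*Proof.* (a) The coordinates in the two bases agree, except that $\xi_i=\xi_k+\xi_m-\xi_i'$. The two old triangles contribute
$$\xi_i\wedge(\xi_k+\xi_m-\xi_j-\xi_l)+\xi_k\wedge\xi_l+\xi_m\wedge\xi_j$$
to (1). Substitution turns this into
$$\xi_i'\wedge(\xi_j+\xi_l-\xi_k-\xi_m)+\xi_j\wedge\xi_k+\xi_l\wedge\xi_m,$$
which is the contribution of the two new triangles. No other triangle involves $i$. We also read off $\langle e_i,e_h\rangle=\alpha_h-\beta_h$.

(b) For $X_i'$, and for the first and third cases of (2), this is the definition of $\theta_{e_i}$. In the second case, use $\theta_{e_i}=\theta_{-e_i}^{-1}\tau_{e_i}$ and $\tau_{e_i}e_h'=e_h$.

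(c) The edge $i$ is folded in neither triangulation, so $b_i'=-b_i$. For $h\ne i$ we need $b_h'=b_h+\max(\langle e_i,b_h\rangle,0)\,e_i$.

- If $h$ is folded in neither triangulation, then $\alpha_h\beta_h=0$. So $\alpha_h=\max(\alpha_h-\beta_h,0)$, as required.
- If $(g,h,h)$ is a triangle left unchanged by the flip, then $\alpha_h=\beta_h=0$, and $g$ falls under the previous case. Add $e_h$ to the formula for $g$.
- If $(i,h,h)$ is a triangle of $\lambda$ or of $\lambda'$, then $\alpha_h=\beta_h=1$, so $\langle e_i,b_h\rangle=0$. The vectors $b_h$ and $b_h'$ both equal $e_h+e_i$ in the first case, and both equal $e_h$ in the second. ∎

### The classical case

This is the familiar fact that shear coordinates are cross-ratios. We include a proof.

**Lemma 5.** *In the classical case, the composite of the coordinate changes along any closed sequence of flips and reindexings is the identity.*

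*Proof.* Lift the initial triangulation to the universal cover of $S$. We place the lifted punctures on a Euclidean circle so that every triangle is nondegenerate and positively oriented. Write $|h|$ for the chord length of a lifted edge $h$. The *cross-ratio* of the lifted edge $i$ between triangles $(i,k,l)$ and $(i,m,j)$ is
$$\frac{|l|}{|k|}\cdot\frac{|j|}{|m|},$$
with one factor from each triangle.

Given $x\in\mathbb R_{>0}^n$, we can arrange that every lift of each edge $h$ has cross-ratio $x_h$. Indeed, the lifted triangles are glued along a tree, and those around a lifted puncture form a line in this tree. So, working outward from one triangle, each new triangle brings one new vertex. Place it on the arc beyond the chord just crossed. On that arc, the ratio of its distances to the two ends of the chord takes every positive value.

Now keep all the points fixed, and flip all lifts of an edge $i$. In each flipped square, Ptolemy's theorem gives $|i|\,|i'|=|j|\,|l|+|k|\,|m|$, where $i'$ is the new diagonal. The cross-ratio of $i'$ is $x_i^{-1}$. The factors that the square contributes to its sides are multiplied by
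$$\frac{|i|\,|i'|}{|k|\,|m|}=1+x_i\quad\text{for } j \text{ and } l,\qquad
\frac{|j|\,|l|}{|i|\,|i'|}=(1+x_i^{-1})^{-1}\quad\text{for } k \text{ and } m.$$
So $x_h$ becomes $(1+x_i)^{\beta_h}(1+x_i^{-1})^{-\alpha_h}x_h$, which is (2) at $q=1$. The new triangles are again positively oriented, so we can continue.

After a closed sequence we have the original lifted triangulation on the same points, and hence the original cross-ratios. The composite rational map thus fixes every $x\in\mathbb R^n_{>0}$, so it is the identity. ∎

### Proof of the Theorem

By Lemma 4(b), formula (2) defines an isomorphism for each flip. Let $\Phi$ be the composite along a closed sequence of flips and reindexings based at $\lambda$. We show that $\Phi=\mathrm{id}$.

Give $L=\mathbb Z^n$ the form $\sigma^\lambda$, with its standard frame $e$. Carry the frame along the sequence, using Lemma 4 at each flip and permuting it at each reindexing. We end with another $\lambda$-frame $e^*$. By Lemma 4, the seeds form a mutation sequence $s_0,\dots,s_N$, and
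$$\Phi=\iota_e^{-1}\,\Theta\,\iota_{e^*}.$$
Since $e$ and $e^*$ are frames for the same triangulation, the linear map $J:e_h^*\mapsto e_h$ is an isometry with $Js_N=s_0$. The equation $\Phi=\mathrm{id}$ is equivalent to $\Theta=J$. It holds in the classical case by Lemma 5, and therefore for all $K$ and $q$ by Proposition 3.

Now join $\lambda$ to $\lambda'$ by any sequence of flips and reindexings, and define $\Phi^q_{\lambda\lambda'}$ as the composite along it. Two such sequences give the same map, because both can be closed up by the same return path. Properties 1–3 follow at once. They also force this definition, which proves uniqueness. ∎
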